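\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathscr P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for hidden monotonicity in MFG]{Sharp thresholds for hidden monotonicity in mean field games and master equations}
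\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bansil and M\'esz\'aros showed that the master equation of a mean field game is globally well-posed for displacement semi-monotone final data once $\pa_{xp}H$ exceeds an explicit threshold. We lower this threshold and find the optimal one. More precisely, we compute the exact time of existence guaranteed by bounds on the second derivatives of the data, both for one-sided bounds and for norm bounds, and we construct matching counterexamples. In the second case the Hamiltonian need not be convex. We also classify the linear mean field drifts which make every master equation globally well-posed when they are strong enough. Either noise may be degenerate.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs), which go back to Lasry--Lions \cite{LL} and Huang--Malham\'e--Caines \cite{HMC}, describe Nash equilibria of differential games with a continuum of agents. When the equilibrium is unique, the value of a typical agent is a function of time, of the agent's state and of the distribution of the population, and it is expected to solve the \emph{master equation} of Lions. Regular solutions of this equation are a main tool for comparing the MFG with games between finitely many agents; see \cite{CDLL,CD}.

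The data are a Hamiltonian $H:\R^d\times\sP_2(\R^d)\times\R^d\to\R$, a final cost $G:\R^d\times\sP_2(\R^d)\to\R$, a horizon $T>0$, and the intensities $\beta,\beta_0\in\R$ of the idiosyncratic and common noises. The equation for $V:[0,T]\times\R^d\times\sP_2(\R^d)\to\R$ is
\begin{equation}\label{eq:master}
-\pa_tV+H(x,\mu,\pa_xV)+\mathcal NV-\frac{\beta^2}{2}\Delta_{\rm ind}V-\frac{\beta_0^2}{2}\Delta_{\rm com}V=0,\qquad V(T,\cdot,\cdot)=G,
\end{equation}
where
\begin{align*}
\mathcal NV&=\int\pa_\mu V(t,x,\mu,\tilde x)\cdot\pa_pH(\tilde x,\mu,\pa_xV(t,\tilde x,\mu))\dd\mu(\tilde x),\\
\Delta_{\rm ind}V&=\tr\pa_{xx}V+\int\tr\pa_{\tilde x\mu}V(t,x,\mu,\tilde x)\dd\mu(\tilde x),\\
\Delta_{\rm com}V&=\Delta_{\rm ind}V+2\int\tr\pa_{x\mu}V(t,x,\mu,\tilde x)\dd\mu(\tilde x)+\iint\tr\pa_{\mu\mu}V(t,x,\mu,\tilde x,\bar x)\dd\mu(\tilde x)\dd\mu(\bar x).
\end{align*}
Solutions exist for a short time, but they may develop singularities later. We ask exactly how long they are guaranteed to last, given bounds on the second derivatives of $H$ and $G$.

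\medskip

{\bf Earlier work on the well-posedness of master equations.}
Global solutions were first constructed for separable Hamiltonians under Lasry--Lions monotonicity \cite{CDLL,CD,CCD}. Displacement monotonicity allows non-separable Hamiltonians and degenerate noise \cite{GM,GMMZ,MM,BMM}. Further conditions appear in \cite{GrM} and in the works of Mou and Zhang on anti-monotone \cite{MZa} and displacement semi-monotone \cite{MZb} data. More recently, for MFGs of controls, Liu--Liu--Mou--Sun \cite{LLMS} obtained global solutions by propagating a fixed semi-monotonicity constant, and Jackson--M\'esz\'aros \cite{JM} obtained solutions on an interval determined by the semi-monotonicity constants (see also \cite{JT}).

Our starting point is the theorem of Bansil and M\'esz\'aros \cite[Theorem 1.1 and Section 3]{BM}. Write $\Real A=(A+A^\top)/2$ and suppose that
\begin{equation}\label{eq:BMbounds}
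0<\lambda I\le\pa_{pp}H\le\Lambda I,\quad \Real\pa_{xp}H\ge\kappa I,\quad|\pa_{p\mu}H|\le b,\quad|\pa_{xx}H|+|\pa_{x\mu}H|\le L.
\end{equation}
Their constant $c_0$ is $1/\lambda$. Set
\begin{equation}\label{eq:q}
q(u):=\Lambda u^2-(2\kappa-b)u+L.
\end{equation}
They observed that well-posedness is invariant under the canonical transformation which replaces $(H,G)$ by $H_\alpha=H(x,\mu,p-\alpha x)$ and $G_\alpha=G+\frac\alpha2|x|^2$. They then proved that $H_\alpha$ is displacement monotone if $\alpha\ge0$ and
\begin{equation}\label{eq:BM}
q(\alpha)+\frac{b^2}{4\lambda}\le0 .
\end{equation}
This gives global well-posedness for displacement $\alpha$-monotone $G$, and such an $\alpha$ exists when
\begin{equation}\label{eq:kBM}
\kappa\ge\kappa_{\rm BM}:=\frac b2+\sqrt{\Lambda\Big(L+\frac{b^2}{4\lambda}\Big)}.
\end{equation}

\medskip

{\bf Our contributions.}
The threshold \eqref{eq:kBM} is never optimal when $b>0$, that is, for non-separable Hamiltonians. The following statement summarizes Theorems \ref{thm:A}, \ref{thm:sharp} and \ref{thm:B}. The meaning of well-posedness is fixed in Definition \ref{def:wp}.

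\begin{thm}\label{thm:main}
Suppose that $H$ and $G$ have bounded second derivatives and that \eqref{eq:BMbounds} holds. Let $\gamma\ge0$.
\begin{enumerate}
\item If $G$ is displacement $\gamma$-monotone, then \eqref{eq:master} is globally well-posed as soon as
\[
f(\alpha):=q(\alpha)+\frac{(b-2\lambda\alpha)_+^2}{4\lambda}\le0\quad\text{for some }\alpha\ge\gamma .
\]
If there is no such $\alpha$, it is well-posed for $T<\int_\gamma^\infty\dd u/f(u)$. Here the last bound in \eqref{eq:BMbounds} may be relaxed to a one-sided bound. In the resulting class both conclusions are optimal: for every longer horizon there are data in the class for which no solution exists.
\item If $|\pa_{xx}G|+|\pa_{x\mu}G|\le\gamma$, the same two conclusions hold with $q$ in place of $f$, and the first bound in \eqref{eq:BMbounds} may be relaxed to $|\pa_{pp}H|\le\Lambda$. The threshold becomes
\[
\kappa\ge\frac b2+\sqrt{\Lambda L},
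\]
and the result is optimal in every dimension.
\end{enumerate}
\end{thm}

The idea behind (1) is as follows. Let $(\xi,\eta)$ be the difference of two solutions of the Hamiltonian system. Displacement monotonicity of $H_\alpha$ says that $Q=\E[\xi\cdot(\eta+\alpha\xi)]$ is nonincreasing. Only the sign of $Q$ matters, however, so an inequality $\dot Q\le cQ$ is just as useful. We therefore use the transformations
\[
(x,p)\mapsto\big(x,\,w(t)(p+a(t)x)\big),\qquad w>0,
\]
which preserve the symplectic form up to a factor. The optimal $a$ solves $-\dot a=f(a)$. Our counterexamples show that no other argument can extract more from the same bounds.

In \cite[Corollary 1.2]{BM} it is shown that adding $\alpha\,p\cdot x$ to a strongly convex Hamiltonian gives global well-posedness for large $\alpha$. We determine all linear mean field drifts with this property. Let $m_\mu$ be the mean of $\mu$, and let $\nu(A)$ be the smallest real part of an eigenvalue of $A$.

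\begin{thm}\label{thm:drift}
For $A,A'\in\R^{d\times d}$ the following are equivalent.
\begin{enumerate}
\item For every $(H,G)$ satisfying Assumption \ref{hyp:2} there is $\alpha_0$ such that, for all $\alpha\ge\alpha_0$, the master equation with final cost $G$ and Hamiltonian
\[
H(x,\mu,p)+\alpha\,p\cdot\big(A(x-m_\mu)+A'm_\mu\big)
\]
is globally well-posed.
\item $\nu(A)>0$ and $\nu(A)+\nu(A')>0$.
\end{enumerate}
\end{thm}

\begin{rmk}
In particular, $\alpha\,p\cdot(x-\vartheta m_\mu)$ has this regularizing effect exactly when $\vartheta<2$. The case $\vartheta=0$ is the one in \cite{BM}. The case $\vartheta=1$ is reversion to the mean of the population, which is translation invariant and does not confine the population. If this term is added to $\frac12|p|^2-F(x,\mu)$ with $L>0$, then $\kappa=b=\alpha$, and \eqref{eq:kBM} fails for every $\alpha>0$.
\end{rmk}

{\bf Further consequences.}
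In Section \ref{sec:semi} we compute the new threshold in closed form. We also give a Hamiltonian covered by Theorem \ref{thm:main} for which no $H_\alpha$ is displacement monotone. Thus the improvement cannot be reached by sharper estimates within the criteria of \cite{BM,MZb}. Section \ref{sec:anti} treats anti-monotone final data without convexity of $H$.

\medskip

{\bf Some remarks on methods and scope.}
\begin{itemize}
\item Several of our tools are borrowed. Bounding a decoupling field by a scalar ODE is the approach of Ma--Wu--Zhang--Zhang \cite{MWZZ} to one-dimensional forward-backward SDEs. Adding a multiple of $Q$ to $\dot Q$ is the S-procedure of control theory \cite{PoT}. Part (2) of Theorem \ref{thm:main} is in the spirit of the dissipativity conditions of Pardoux--Tang \cite{PT}. The counterexamples are made autonomous by a finite dimensional version of a device of Howland \cite{How}.
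\item Optimality refers to classes of data defined by bounds; a particular equation may live longer. The counterexample in Theorem \ref{thm:main}(1) may require a large dimension when $\gamma<b/(2\lambda)$.
\item One may also combine the norm bounds \eqref{eq:BMbounds} with a merely $\gamma$-monotone $G$. If $q$ has a root in $[b/(2\lambda),\infty)$, our results show that this whole class is globally well-posed exactly when $\gamma$ is at most the larger root of $q$. If the roots lie in $[0,b/(2\lambda))$, we do not determine the optimal $\gamma$ for this mixed class.
\end{itemize}

\section{Preliminaries}

We equip $\sP_2(\R^d)$ with the Wasserstein distance $W_2$ and put $M_2(\mu)=W_2(\mu,\delta_0)$. For Wasserstein derivatives and fully $C^2$ functions see \cite[Vol.~I, Chapter 5]{CD}. A derivative of order $k$ is any $k$-fold iterated derivative in the Euclidean variables, in $\mu$, or in the variables $\tilde x,\bar x,\dots$ created by earlier $\mu$-derivatives. The matrices $\pa_{x\mu}H$ and $\pa_{p\mu}H$ are the $\mu$-derivatives of the vectors $\pa_xH$ and $\pa_pH$. In bounds such as \eqref{eq:BMbounds}, $|\cdot|$ is the supremum of the operator norm. \emph{Linear growth} refers to all Euclidean variables together with $M_2(\mu)$.

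We work on a product space $\Omega^0\times\Omega^1$. The first factor carries a Brownian motion $\mathsf W^0$, with filtration $(\cF^0_s)$. The second carries a Brownian motion $\mathsf W^1$ and an independent uniform variable, known at time $0$. Let $(\cF_s)$ be the completed filtration generated by all three, and let $\mathsf W=\beta\mathsf W^1+\beta_0\mathsf W^0$. We write $\cL^1$ and $\E^1$ for law and expectation on $\Omega^1$ with $\omega^0$ fixed. A tilde denotes a copy on a second copy of $\Omega^1$. The norm and inner product of $L^2(\Omega^0\times\Omega^1)$ are $\|\cdot\|$ and $\inn\cdot\cdot$.

\begin{defin}[\cite{GMMZ,MM}]
For $\gamma\in\R$, the function $G$ is \emph{displacement $\gamma$-monotone} if
\[
\inn{\pa_xG(X,\mu)-\pa_xG(X',\mu')}{X-X'}\ge-\gamma\|X-X'\|^2
\]
for all $X,X'\in L^2(\Omega^1)$, with laws $\mu,\mu'$. The Hamiltonian $H$ is \emph{displacement monotone} if, for all such $X,X'$ and all $P,P'\in L^2(\Omega^1)$,
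\[
\inn{\pa_pH(X,\mu,P)-\pa_pH(X',\mu',P')}{P-P'}\ge\inn{\pa_xH(X,\mu,P)-\pa_xH(X',\mu',P')}{X-X'}.
\]
\end{defin}

Suppose that $\pa_xH$, $\pa_pH$ and $\pa_xG$ are Lipschitz, and consider for $s\in[t,T]$ the equations
\begin{align}
X_s&=X_t-\int_t^s\pa_pH(X_r,\rho_r,P_r)\dd r+\mathsf W_s-\mathsf W_t,\label{eq:X}\\
P_s&=\E\Big[\pa_xG(X_T,\rho_T)-\int_s^T\pa_xH(X_r,\rho_r,P_r)\dd r\,\Big|\,\cF_s\Big].\label{eq:P}
\end{align}
A \emph{solution of the Hamiltonian system} on $[t,T]$ is a continuous adapted pair $(X,P)$, with square integrable supremum, which satisfies \eqref{eq:X}--\eqref{eq:P} with $\rho_s=\cL^1(X_s)$.

Let $U:[t_0,T]\times\R^d\times\sP_2(\R^d)\to\R^d$ be continuous, and Lipschitz in $(x,\mu)$ uniformly in time. Its \emph{characteristics} from $(t,x,\mu)$ are the unique solution of the Lipschitz McKean--Vlasov equation \eqref{eq:X} with
\[
X=X^{t,x,\mu},\qquad X_t=x,\qquad P_s=U(s,X_s,\rho_s),\qquad\rho_s=\int\cL^1(X^{t,y,\mu}_s)\dd\mu(y).
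\]
Let $\mathcal TU(t,x,\mu)$ be the right-hand side of \eqref{eq:P} at $s=t$, computed along these characteristics. The first of the following notions is due to Bertucci--Lasry--Lions \cite{BLL}; see also \cite{BeM}.

\begin{defin}
\begin{enumerate}
\item Such a field $U$ is a \emph{Lipschitz solution} if $\mathcal TU=U$.
\item A \emph{classical solution} is a function $V$ which satisfies \eqref{eq:master} pointwise and has the following regularity. The functions $V$, $\pa_tV$ and all derivatives of order $1$ and $2$ in $(x,\mu)$ are jointly continuous, the derivatives in $(x,\mu)$ have linear growth, and $\pa_xV$ is Lipschitz in $(x,\mu)$ uniformly in time.
\end{enumerate}
\end{defin}

By the flow property and the independence of Brownian increments, the characteristics of a Lipschitz solution satisfy \eqref{eq:P} for all $s$. This remains true if $x$ is replaced by $X_t\in L^2(\cF_t)$ and $\mu$ by an $\cF^0_t$-measurable $\rho_t$ with $M_2(\rho_t)\in L^2$. The choice $\rho_t=\cL^1(X_t)$ gives a solution of the Hamiltonian system.

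\section{Sharp well-posedness theories for MFG and master equations}

The first of the following two assumptions is in force from now on.

\begin{assump}\label{hyp:2}
$H$ and $G$ are fully $C^2$, and $\pa_{xx}G$, $\pa_{x\mu}G$, $\pa_{xx}H$, $\pa_{xp}H$, $\pa_{pp}H$, $\pa_{x\mu}H$, $\pa_{p\mu}H$ are bounded.
\end{assump}

\begin{assump}\label{hyp:4}
All derivatives of $H$ and $G$ of order $2$, $3$ and $4$ exist, and they are bounded and uniformly continuous.
\end{assump}

\begin{defin}\label{def:wp}
The master equation is \emph{well-posed on $[0,T]$} if it has a unique Lipschitz solution $U$ and, whenever Assumption \ref{hyp:4} holds, also a unique classical solution $V$, with $\pa_xV=U$. It is \emph{globally well-posed} if this is so for every $T>0$.
\end{defin}

Assumption \ref{hyp:2} is implied by the standing assumptions of \cite{BM}. The bounds in Assumption \ref{hyp:4} enter none of our conditions. Some regularity beyond $C^2$ is needed for classical solutions in the above sense, even when the data are displacement monotone; see Remark \ref{rmk:C2}.

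Our Hamiltonians need not be transforms of displacement monotone ones, so we cannot appeal to \cite{BMM} for existence. We use the following continuation principle, which is proved in Appendix \ref{app}.

\begin{thm}\label{thm:cont}
\begin{enumerate}
\item Suppose that there is $C_0$ such that, for every $t\in[0,T]$, any two solutions of the Hamiltonian system on $[t,T]$ satisfy
\begin{equation}\label{eq:apriori}
\|P_t-P'_t\|\le C_0\|X_t-X'_t\|.
\end{equation}
Then the master equation is well-posed on $[0,T]$.
\item Under Assumption \ref{hyp:4}, if $V$ is any classical solution, then $\pa_xV$ is a Lipschitz solution.
\end{enumerate}
\end{thm}

To verify \eqref{eq:apriori} we set $\xi=X-X'$ and $\eta=P-P'$. By the fundamental theorem of calculus,
\begin{equation}\label{eq:diff}
\dd\xi=-(S\eta+K\xi+\mathsf b)\dd s,\qquad\dd\eta=(K^\top\eta+\mathsf c)\dd s+\dd\mathsf M,
\end{equation}
where $\mathsf M$ is a square integrable martingale and
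\begin{align*}
S&=\int_0^1\pa_{pp}H\dd\sigma,&\mathsf b&=\int_0^1\tilde\E^1[\pa_{p\mu}H\,\tilde\xi\,]\dd\sigma,\\
K&=\int_0^1D_x(\pa_pH)\dd\sigma,&\mathsf c&=\int_0^1\big(\pa_{xx}H\,\xi+\tilde\E^1[\pa_{x\mu}H\,\tilde\xi\,]\big)\dd\sigma.
\end{align*}
The derivatives are evaluated at $(X^\sigma,\cL^1(X^\sigma),P^\sigma,\tilde X^\sigma)$, where $(X^\sigma,P^\sigma)=(X',P')+\sigma(\xi,\eta)$. Note that $\|\mathsf b\|\le|\pa_{p\mu}H|\,\|\xi\|$ and $\|\mathsf c\|\le(|\pa_{xx}H|+|\pa_{x\mu}H|)\|\xi\|$. Since $\xi$ has finite variation, $\mathsf M$ does not contribute to the time derivative of $\inn\xi\eta$. For a constant matrix $R\ge0$, the function $\inn{R\eta}\eta$ is absolutely continuous, and the contribution of $\mathsf M$ to its derivative is nonnegative.

\subsection{One-sided bounds}

Fix $0<\lambda\le\Lambda$, $\kappa\le\bar\kappa$, $b\ge0$ and $\ell,\gamma\in\R$. Let $\mathscr C$ be the class of all data $(H,G)$, in any dimension, which satisfy Assumption \ref{hyp:2} and the following three conditions.
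\begin{enumerate}
\item[(C1)] $\lambda I\le\pa_{pp}H\le\Lambda I$, \ $\kappa I\le\Real\pa_{xp}H\le\bar\kappa I$ \ and \ $|\pa_{p\mu}H|\le b$.
\item[(C2)] For all $X,P,\xi\in L^2(\Omega^1)$, with $\mu$ the law of $X$,
\[
\big\langle\pa_{xx}H(X,\mu,P)\xi+\tilde\E^1[\pa_{x\mu}H(X,\mu,P,\tilde X)\tilde\xi\,],\,\xi\big\rangle\le\ell\|\xi\|^2 .
\]
\item[(C3)] $G$ is displacement $\gamma$-monotone.
\end{enumerate}
Condition (C2) always holds with $\ell=|\pa_{xx}H|+|\pa_{x\mu}H|$. Define
\begin{equation}\label{eq:f}
f(u):=\Lambda u^2-2\min\{\kappa u,\bar\kappa u\}+\ell+\psi(u),\qquad\psi(u):=b|u|+\frac{(b-2\lambda|u|)_+^2}{4\lambda},
\end{equation}
and, with the convention $1/0=\infty$,
\[
T_f:=\int_\gamma^\infty\frac{\dd u}{f(u)_+}\in(0,\infty].
\]
The function $f$ is locally Lipschitz and grows quadratically. Hence $T_f$ is the existence time for $\dot u=f(u)$, $u(0)=\gamma$, and $T_f=\infty$ if and only if $f(\alpha)\le0$ for some $\alpha\ge\gamma$. When $\gamma\ge0$, the constant $\bar\kappa$ plays no role.

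\begin{thm}\label{thm:A}
If $(H,G)\in\mathscr C$ and $T<T_f$, then the master equation is well-posed on $[0,T]$, for all $\beta,\beta_0\in\R$.
\end{thm}

\begin{proof}
Since $T<T_f$, for small $\eps>0$ the problem
\[
-\dot a=f(a)+\eps,\qquad a(T)=\gamma+\eps
\]
has a solution on $[0,T]$. Put $\zeta=\eta+a\xi$ and $Q=\inn\xi\zeta$. From \eqref{eq:diff}, and then from (C1) and (C2) applied for fixed $\omega^0$,
\begin{align*}
\dot Q&=-\inn{S\zeta}\zeta+a^2\inn{S\xi}\xi-2a\inn{K\xi}\xi+\inn{\mathsf c}\xi-\inn{\mathsf b}{\zeta+a\xi}+\dot a\|\xi\|^2\\
&\le-\lambda\|\zeta\|^2+b\|\xi\|\,\|\zeta+a\xi\|+\big(\dot a+f(a)-\psi(a)\big)\|\xi\|^2 .
\end{align*}
Let $r=\max\{|a|,b/(2\lambda)\}$ and $\theta=b/(2r)$, with $\theta=0$ if $b=0$. Then $\theta\le\lambda$, $|2\theta a|\le b$ and $\theta(a^2+r^2)=\psi(a)$. Therefore
\[
b\|\xi\|\,\|\zeta+a\xi\|\le\theta\big(\|\zeta+a\xi\|^2+r^2\|\xi\|^2\big)=\theta\|\zeta\|^2+2\theta aQ+\psi(a)\|\xi\|^2 ,
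\]
and we obtain
\[
\dot Q\le2\theta a\,Q-\eps\|\xi\|^2 .
\]
By (C3), $Q(T)\ge\eps\|\xi_T\|^2$. Integration with the weight $\exp(-\int_t^s2\theta a)$ gives
\[
Q(t)\ge\eps e^{-bT}\Big(\|\xi_T\|^2+\int_t^T\|\xi_s\|^2\dd s\Big).
\]
On the other hand, \eqref{eq:P} gives $\|\eta_s\|\le C\|\xi_T\|+C\int_s^T(\|\xi\|+\|\eta\|)$. By Gr\"onwall's lemma,
\[
\|\eta_t\|^2\le C\Big(\|\xi_T\|^2+\int_t^T\|\xi_s\|^2\dd s\Big)\le CQ(t)\le C\|\xi_t\|\big(\|\eta_t\|+\|\xi_t\|\big),
\]
with constants independent of $t$ and of the two solutions. This implies \eqref{eq:apriori}, and Theorem \ref{thm:cont} applies.
\end{proof}

Our counterexamples rest on the following observation.

\begin{lem}\label{lem:obst}
Let $H$ and $G$ be quadratic forms in $(x,m_\mu,p)$ and $(x,m_\mu)$. Suppose that
\begin{equation}\label{eq:means}
\dot{\mathsf x}=-\pa_pH(\mathsf x,\delta_{\mathsf x},\mathsf p),\qquad\dot{\mathsf p}=\pa_xH(\mathsf x,\delta_{\mathsf x},\mathsf p),\qquad\mathsf p(\tau)=\pa_xG(\mathsf x(\tau),\delta_{\mathsf x(\tau)})
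\end{equation}
has a solution on $[0,\tau]$ with $\mathsf x(0)=0$ and $\mathsf x(\tau)\ne0$. Then for all $T\ge\tau$ and all $\beta,\beta_0$, the master equation has neither a Lipschitz nor a classical solution on $[0,T]$.
\end{lem}

\begin{proof}
The linear map $\mathsf x(\tau)\mapsto\mathsf x(0)$ defined by \eqref{eq:means} is not injective, so it is not onto. For any solution of the Hamiltonian system on $[T-\tau,T]$, the pair $(\E X,\E P)$ solves \eqref{eq:means} after a time shift. Hence there is no such solution if $\E X_{T-\tau}$ lies outside a proper subspace. A Lipschitz solution would provide one for every initial condition. Classical solutions are excluded by Theorem \ref{thm:cont}(2).
\end{proof}

\begin{thm}\label{thm:sharp}
If $T>T_f$, there is $(H,G)\in\mathscr C$ for which the master equation has neither a Lipschitz nor a classical solution on $[0,T]$, whatever $\beta,\beta_0$ are. One can take $H$ and $G$ to be quadratic forms in $(x,m_\mu,p)$ and $(x,m_\mu)$, with $G\ge0$ and $p\cdot\pa_pH-H\ge0$.
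\end{thm}

\begin{proof}
\emph{Step 1: a time dependent system in the plane.}
Maximizing over $\sqrt{u^2+y^2}\in[|u|,\infty)$, we see that
\[
f(u)=\max_{y\in\R,\ k\in[\kappa,\bar\kappa]}\Big\{\Lambda u^2-\lambda y^2+b\sqrt{u^2+y^2}-2ku+\ell\Big\},
\]
and that $y_*(u)=\big(b^2/(4\lambda^2)-u^2\big)_+^{1/2}$ is a maximizer. Choose $\gamma'<\gamma$ such that $f>0$ on $[\gamma',\infty)$ and $\int_{\gamma'}^\infty\dd u/f<T$. Choose $y\in C_c^\infty(\R)$ uniformly close to $y_*$, with $y(0)\ne0$. Choose a continuous $k:\R\to[\kappa,\bar\kappa]$ equal to $\kappa$ on $[0,\infty)$ and to $\bar\kappa$ on $(-\infty,-\eps]$. Let $g(u)$ be the expression in braces at $y(u),k(u)$. If the approximations are good enough, then $g>0$ on $[\gamma',\infty)$ and
\[
\tau:=\int_{\gamma'}^\infty\frac{\dd u}{g(u)}<T.
\]
Define $u(s)$ for $s\in(0,\tau]$ by $s=\int_{u(s)}^\infty\dd v/g(v)$. Thus $\dot u=-g(u)$, $u(0+)=\infty$ and $u(\tau)=\gamma'$. From now on $y$ and $k$ stand for $y(u(s))$ and $k(u(s))$.

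Identify $\R^2$ with $\mathbb C$ and set
\[
z=-u+iy\ne0,\qquad B=b\,\bar z/|z|,\qquad h=-\Lambda u+i\lambda y+k+B,\qquad D=\dot z-zh-kz.
\]
Then $|B|=b$ and
\[
\Real D=g(u)-\big(\Lambda u^2-\lambda y^2-ku+b|z|\big)+ku=\ell .
\]
Let $\xi\neq0$ solve $\dot\xi=-h\xi$ on $(0,\tau]$, and let $\eta=z\xi$. Let $S(s)$ be the real symmetric matrix with $S\xi=\Lambda\xi$ and $S(i\xi)=\lambda i\xi$. Then $S\eta=(-\Lambda u+i\lambda y)\xi$, so
\begin{equation}\label{eq:plane}
\dot\xi=-S\eta-k\xi-B\xi,\qquad\dot\eta=k\eta+D\xi .
\end{equation}
We regard $B$ and $D$ as real $2\times2$ matrices. The symmetric part of $D$ is then $\ell I$.

For small $s$ we have $y=0$, $k=\kappa$, $B=-b$ and $D=\ell$. Also $h$ is real, so $S$ is constant. Hence the coefficients of \eqref{eq:plane} and the solution $(\xi,\eta)$ extend continuously to $s=0$. Since $\xi=\eta/z$ and $|z|\to\infty$ as $s\to0$, we have
\begin{equation}\label{eq:ends}
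\xi(0)=0,\qquad\xi(\tau)\cdot\eta(\tau)+\gamma|\xi(\tau)|^2=(\gamma-\gamma')|\xi(\tau)|^2>0 .
\end{equation}

\emph{Step 2: removing the time dependence.}
Extend $S,k,B,D$ to even, continuous, $2\tau$-periodic functions, and let $\mathcal H=L^2(\R/2\tau\mathbb Z;\R^2)$, with variable $\vartheta$. Consider \eqref{eq:plane} as an equation in $\mathcal H\times\mathcal H$, in which the coefficients at time $s$ act by multiplication by their values at $s+\vartheta$. Take the initial datum $(0,\chi(\vartheta)\eta(0))$, where $\chi$ is the indicator function of a small interval around $0$. By continuous dependence on $\vartheta$ and \eqref{eq:ends}, the solution $(\hat\xi,\hat\eta)$ satisfies
\begin{equation}\label{eq:strict}
\big(\hat\xi(\tau),\ \hat\eta(\tau)+\gamma\hat\xi(\tau)\big)_{\mathcal H}>0 .
\end{equation}
Let $\Pi_j$ be the orthogonal projection onto the space $\mathcal H_j$ of trigonometric polynomials of degree at most $j$. Let $(\xi_j,\eta_j)$ be the Galerkin approximation, obtained by applying $\Pi_j$ to the initial datum and to the right-hand sides. The coefficients are bounded and $\Pi_j\to I$ strongly, so Gr\"onwall's lemma gives $(\xi_j,\eta_j)(\tau)\to(\hat\xi,\hat\eta)(\tau)$. Fix $j$ for which \eqref{eq:strict} holds for $(\xi_j,\eta_j)$, and identify $\mathcal H_j$ isometrically with $\R^d$.

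Let $\mathbf S,\mathbf k,\mathbf B,\mathbf D$ be the compressions to $\mathcal H_j$ of multiplication by $S(\vartheta),k(\vartheta),B(\vartheta),D(\vartheta)$, and let $\mathbf K=\mathbf k+\pa_\vartheta$. The operator $\pa_\vartheta$ preserves $\mathcal H_j$ and is skew-symmetric. Hence
\[
\lambda I\le\mathbf S\le\Lambda I,\qquad\kappa I\le\Real\mathbf K\le\bar\kappa I,\qquad|\mathbf B|\le b,\qquad\Real\mathbf D=\ell I.
\]
Put $\mathsf x(s)=\xi_j(s,\cdot-s)$ and $\mathsf p(s)=\eta_j(s,\cdot-s)$. Translations are isometries which commute with $\Pi_j$, so
\begin{equation}\label{eq:auto}
\dot{\mathsf x}=-\mathbf S\mathsf p-(\mathbf K+\mathbf B)\mathsf x,\qquad\dot{\mathsf p}=\mathbf K^\top\mathsf p+\mathbf D\mathsf x,\qquad\mathsf x(0)=0,
\end{equation}
and $e:=\mathsf p(\tau)+\gamma\mathsf x(\tau)$ satisfies $e\cdot\mathsf x(\tau)>0$.

\emph{Step 3: the data.}
The symmetric matrix $\mathbf M=-\gamma I+ee^\top/(e\cdot\mathsf x(\tau))$ satisfies $\mathbf M\ge-\gamma I$ and $\mathbf M\mathsf x(\tau)=\mathsf p(\tau)$. With $R=1+|\ell|+|\gamma|$, define
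\begin{align*}
H&=\tfrac12\mathbf Sp\cdot p+p\cdot(\mathbf Kx+\mathbf Bm_\mu)-\tfrac1{2R}\big|R(x-m_\mu)-\mathbf Dm_\mu\big|^2,\\
G&=\tfrac1{2R}\big|R(x-m_\mu)+\mathbf Mm_\mu\big|^2 .
\end{align*}
Condition (C1) and the two sign conditions are clear. The left-hand side of (C2) equals $-R\|\xi-\E\xi\|^2+\ell|\E\xi|^2$, which is at most $\ell\|\xi\|^2$. The corresponding form for $G$ is $R\|\xi-\E\xi\|^2+\mathbf M\E\xi\cdot\E\xi\ge-\gamma\|\xi\|^2$, which gives (C3). Finally, by \eqref{eq:auto} the pair $(\mathsf x,\mathsf p)$ solves \eqref{eq:means}, and Lemma \ref{lem:obst} applies.
\end{proof}

\subsection{Norm bounds and regularization by drifts}

The term $(b-2\lambda|u|)_+^2$ in \eqref{eq:f} comes from $y\ne0$ in Step 1 above, that is, from a component of $\eta$ orthogonal to $\xi$. Norm bounds on the data control this component as well, and then convexity is no longer needed.

\begin{thm}\label{thm:B}
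Let $\Lambda>0$, $\kappa\in\R$ and $b,L,\gamma\ge0$. Let $q$ be as in \eqref{eq:q} and let $T_q:=\int_\gamma^\infty\dd u/q(u)_+$. Suppose that
\[
|\pa_{pp}H|\le\Lambda,\qquad\Real\pa_{xp}H\ge\kappa I,\qquad|\pa_{p\mu}H|\le b,\qquad|\pa_{xx}H|+|\pa_{x\mu}H|\le L,
\]
and that $X\mapsto\pa_xG(X,\cL^1(X))$ is $\gamma$-Lipschitz on $L^2(\Omega^1)$, as is the case if $|\pa_{xx}G|+|\pa_{x\mu}G|\le\gamma$. Then the master equation is well-posed on $[0,T]$ for all $T<T_q$. In particular it is globally well-posed if
\[
\kappa\ge\frac b2+\sqrt{\Lambda L}\qquad\text{and}\qquad\gamma\le\frac{\kappa-\frac b2+\sqrt{(\kappa-\frac b2)^2-\Lambda L}}{\Lambda}.
\]
Conversely, if $T_q<\infty$, then in every dimension there are data satisfying these hypotheses for which no Lipschitz or classical solution exists when $T\ge T_q$.
\end{thm}

\begin{proof}
For small $\eps>0$ the problem $-\dot a=q(a)$, $a(T)=\gamma+\eps$ has a solution on $[0,T]$. It is positive because $q(0)\ge0$. Let $Q=a^2\|\xi\|^2-\|\eta\|^2$, so that $Q(T)\ge0$. By \eqref{eq:diff},
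\[
\tfrac12\dot Q\le\big(a\dot a+(b-\kappa)a^2\big)\|\xi\|^2+(\Lambda a^2+L)\|\xi\|\,\|\eta\|-\kappa\|\eta\|^2 .
\]
Substituting $\|\eta\|^2=a^2\|\xi\|^2-Q$ and $\|\xi\|\,\|\eta\|\le a\|\xi\|^2-Q/(2a)$, we find
\[
\tfrac12\dot Q\le a\big(\dot a+q(a)\big)\|\xi\|^2+\Big(\kappa-\frac{\Lambda a^2+L}{2a}\Big)Q .
\]
The first term vanishes, so $Q(t)\ge0$. This is \eqref{eq:apriori} with $C_0=\max a$.

For the converse take
\begin{equation}\label{eq:scalar}
H=\tfrac\Lambda2|p|^2+p\cdot(\kappa x-bm_\mu)+L\,x\cdot m_\mu,\qquad G=-\gamma\,x\cdot m_\mu .
\end{equation}
Each coordinate of \eqref{eq:means} reads $\dot{\mathsf x}=-\Lambda\mathsf p-(\kappa-b)\mathsf x$, $\dot{\mathsf p}=\kappa\mathsf p+L\mathsf x$. Take $\tau=T_q$ and $\mathsf x(\tau)=1$. As long as $\mathsf x\ne0$, the ratio $u=-\mathsf p/\mathsf x$ solves $\dot u=-q(u)$, $u(\tau)=\gamma$. It blows up at time $0$, so $\mathsf x(0)=0$ and Lemma \ref{lem:obst} applies.
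\end{proof}

For Theorem \ref{thm:drift} we use a quadratic form which treats the mean and the fluctuations of the population separately.

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Assume (2), and choose $\sigma$ with $-\min\{\nu(A),\nu(A')\}<\sigma<\nu(A)$. By Lyapunov's theorem there are symmetric positive definite matrices $R_1,R_2,R_3$ with
\[
\Real\big(R_1(A+\sigma I)\big)\ge I,\qquad\Real\big(R_2(A'+\sigma I)\big)\ge I,\qquad\Real\big(R_3(A^\top-\sigma I)\big)\ge I.
\]
Let $\bar\xi=\E^1\xi$, $\xi^\circ=\xi-\bar\xi$ and
\[
Q=\inn{R_1\xi^\circ}{\xi^\circ}+\inn{R_2\bar\xi}{\bar\xi}-\inn{R_3\eta}\eta .
\]
After multiplying $R_1$ and $R_2$ by a large constant depending on $G$, we have $Q(T)\ge0$. The new term in the Hamiltonian adds $-\alpha A\xi^\circ$, $-\alpha A'\bar\xi$ and $\alpha A^\top\eta$ to the drifts of $\xi^\circ$, $\bar\xi$ and $\eta$. Hence, for $\alpha\ge0$,
\[
\tfrac12\dot Q\le\alpha\sigma Q+(C-\alpha)\big(\|\xi\|^2+\|\eta\|^2\big),
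\]
where $C$ is independent of $\alpha$ and $T$. For $\alpha\ge C$ we get $Q(t)\ge0$, which gives \eqref{eq:apriori}.

Suppose next that $\nu(A)\le0$. Take $H=\frac12|p|^2$, $G=-\frac12|x|^2$ and any $\alpha>0$. If a Lipschitz solution exists on $[0,T]$, the expected difference of its characteristics from $(0,x,\mu)$ and $(0,0,\mu)$ solves
\[
\dot{\mathsf x}=-\mathsf p-\alpha A\mathsf x,\qquad\dot{\mathsf p}=\alpha A^\top\mathsf p,\qquad\mathsf x(0)=x,\qquad\mathsf p(T)=-\mathsf x(T).
\]
Thus $x=e^{\alpha TA}(I-\Gamma_0(T))\mathsf x(T)$, where $\Gamma_0(T)=\int_0^Te^{-\alpha rA}e^{-\alpha rA^\top}\dd r$. Since $x$ is arbitrary, $I-\Gamma_0(T)$ is invertible. But testing with an eigenvector of $A^\top$ shows that the largest eigenvalue of $\Gamma_0(T)$ is at least $T$. It therefore equals $1$ for some $T$, and (1) fails.

Finally, suppose that $\nu(A)+\nu(A')\le0$. Choose nonzero $v,w\in\mathbb C^d$ with $v^\top A'=z'v^\top$, $A^\top w=zw$ and $\Real(z+z')\le0$. Since $vw^\top+wv^\top\ne0$, there is a real symmetric $S>0$ with $v^\top Sw\ne0$. Take $H=\frac12Sp\cdot p-p\cdot m_\mu$ and $G=x\cdot Mm_\mu$, with $M$ to be chosen. For the modified Hamiltonian, \eqref{eq:means} gives
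\[
\mathsf x(0)=e^{\tau(\alpha A'-I)}\big(I+\Gamma(\tau)M\big)\mathsf x(\tau),\qquad\Gamma(\tau)=\int_0^\tau e^re^{-\alpha rA'}Se^{-\alpha rA^\top}\dd r .
\]
For each $\alpha>0$ the quantity $v^\top\Gamma(\tau)w=v^\top Sw\int_0^\tau e^{r(1-\alpha(z+z'))}\dd r$ is unbounded in $\tau$, so some entry $\Gamma_{ij}$ is unbounded. For $M=\pm e_je_i^\top$ with a suitable sign, $\det(I+\Gamma(\tau)M)=1\pm\Gamma_{ij}(\tau)$ vanishes at some $\tau$, and Lemma \ref{lem:obst} applies. There are only finitely many such $M$. One of them therefore works for arbitrarily large $\alpha$, and (1) fails.
\end{proof}

\subsection{Comparison with earlier results for displacement semi-monotone data}\label{sec:semi}

\begin{cor}\label{cor:threshold}
Let $b>0$ and $\ell,\gamma\ge0$, and set
\[
\kappa_*:=\begin{cases}\dfrac b2+\sqrt{\Lambda\ell}&\text{if }\Lambda b^2\le4\lambda^2\ell,\\[8pt]
\sqrt{(\Lambda+\lambda)\Big(\ell+\dfrac{b^2}{4\lambda}\Big)}&\text{otherwise.}\end{cases}
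\]
The master equation is globally well-posed for all $(H,G)\in\mathscr C$ if and only if $\kappa\ge\kappa_*$ and $\gamma$ is at most the largest zero $\alpha_*$ of $f$. For $\ell=L$ we have $\kappa_*<\kappa_{\rm BM}$, and every $\alpha\ge0$ satisfying \eqref{eq:BM} is strictly smaller than $\alpha_*$.
\end{cor}

\begin{proof}
By Theorems \ref{thm:A} and \ref{thm:sharp} we must decide when $f\le0$ somewhere on $[\gamma,\infty)$. We have $f(0)>0$. For $u>0$, the function $2\kappa+f(u)/u$ equals
\[
(\Lambda+\lambda)u+\frac{\ell+b^2/(4\lambda)}{u}\quad\text{if }u\le\frac b{2\lambda},\qquad\qquad\Lambda u+b+\frac\ell u\quad\text{if }u\ge\frac b{2\lambda}.
\]
It is convex and $C^1$, with derivative $\Lambda-4\lambda^2\ell/b^2$ at $b/(2\lambda)$. Hence its minimum is $2\kappa_*$. The last assertions hold because $f<q+b^2/(4\lambda)$ on $(0,\infty)$ when $\ell=L$.
\end{proof}

Condition \eqref{eq:BM} is only sufficient for the displacement monotonicity of $H_\alpha$. The finer second order criterion in \cite[Section 3]{BM} is identified there with \cite[(5.10)]{MZb}. The next example is outside the reach of both.

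\begin{ex}
Let $H=\frac12|p|^2+p\cdot(\frac34x-m_\mu)$. Testing the displacement monotonicity of $H_\alpha$ with constant increments $x$ and $p$ gives
\[
|p|^2-x\cdot p-\big(\alpha^2-\tfrac\alpha2\big)|x|^2\ge0\quad\text{for all }x,p.
\]
This requires $\alpha^2-\frac\alpha2+\frac14\le0$, which holds for no real $\alpha$. On the other hand, $\lambda=\Lambda=b=1$, $\kappa=\frac34$ and $\ell=0$ give $f(\frac12)=0$. So the master equation is globally well-posed for every displacement $\frac12$-monotone $G$. By \eqref{eq:scalar}, the constant $\frac12$ is optimal for this Hamiltonian.
\end{ex}

The finite horizon statement is of interest for separable Hamiltonians too. Let $H=\frac12|p|^2-F(x,\mu)$, with $F$ displacement $\ell$-monotone, $\ell>0$ and $\gamma\ge0$. In this case the semi-monotonicity condition of \cite{JM} reads $\gamma T+\ell T^2/2<1$. Theorem \ref{thm:A} gives the optimal range $T<\ell^{-1/2}\big(\frac\pi2-\arctan(\gamma/\sqrt\ell)\big)$.

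\subsection{Comparison with earlier results for anti-monotone data}\label{sec:anti}

Write $\mathsf u=\pa_{xx}G\,\xi$ and $\mathsf v=\tilde\E^1[\pa_{x\mu}G\,\tilde\xi\,]$. In \cite{MZa}, $G$ is called anti-monotone with parameters $\lambda_0,\lambda_2>0$, $\lambda_1\in\R$, $\lambda_3\ge0$ if one always has
\[
\lambda_0\inn{\mathsf u}\xi+\lambda_1\inn{\mathsf v}\xi+\|\mathsf u\|^2+\lambda_2\|\mathsf v\|^2\le\lambda_3\|\xi\|^2 .
\]
Bansil and M\'esz\'aros complete the squares to deduce semi-monotonicity, and then apply their theorem to strongly convex $H$. The same completion of squares and the Cauchy--Schwarz inequality give $\|\mathsf u+\mathsf v\|\le\gamma\|\xi\|$ with
\[
\gamma=\frac{\lambda_0}2+\frac{|\lambda_1|}{2\lambda_2}+\Big(1+\frac1{\lambda_2}\Big)^{1/2}\Big(\lambda_3+\frac{\lambda_0^2}4+\frac{\lambda_1^2}{4\lambda_2}\Big)^{1/2}.
\]
Hence Theorem \ref{thm:B} applies with this $\gamma$. It requires neither the convexity assumed in \cite{BM} nor the non-degenerate noise assumed in \cite{MZa}.

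\appendix
\section{Proof of the continuation principle}\label{app}

Continuation by means of an a priori Lipschitz bound is a standard strategy \cite{CD,GMMZ,BLL,BeM}. We give a proof which allows both noises to degenerate and uses no convexity. Regularity is obtained from estimates on empirical measures and compactness, as in \cite{GM,JM}.

\subsection{Lipschitz solutions}

\emph{Local existence and uniqueness.} Replace $\pa_xG$ by an $R_0$-Lipschitz final datum $g$ at a time $\tau$. Let $R=R_0+1$ and $R_1=1+2|g(0,\delta_0)|$. Consider the continuous fields $U$ on $[\tau-\delta,\tau]$ with $\Lip U\le R$ and $|U(t,0,\delta_0)|\le R_1$. They form a complete metric space for the norm $|U|_*=\sup|U|/(R_1+|x|+M_2(\mu))$. For $\delta\le1$, Gr\"onwall's lemma applied to the characteristics gives
\begin{gather*}
\Lip(\mathcal TU)\le R_0+C\delta,\qquad|\mathcal TU(t,0,\delta_0)|\le|g(0,\delta_0)|+CR_1\sqrt\delta,\\
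|\mathcal TU-\mathcal TU'|_*\le C\delta\,|U-U'|_* ,
\end{gather*}
where $C$ depends only on $R,H,\beta,\beta_0$. So $\mathcal T$ has a fixed point on an interval whose length depends on $g$ only through $R_0$. The last estimate, with larger $R$ and $R_1$, also gives uniqueness. Solutions on adjacent intervals can be concatenated by the flow property.

\emph{Continuation.} Assume \eqref{eq:apriori}, and let $U$ be a Lipschitz solution on $[t_0,T]$. It suffices to bound $\Lip U$ independently of $t_0$. Take $X_t=x$ and $X'_t=x'$ on an $\cF_0$-event of probability $\eps$, and $X_t=X'_t$, with conditional law $\mu$, on its complement. Dividing \eqref{eq:apriori} by $\sqrt\eps$ and letting $\eps\to0$, we get
\[
|U(t,x,\mu)-U(t,x',\mu)|\le C_0|x-x'|.
\]
Next let $X_t,X'_t$ be an optimal coupling of $\mu,\mu'$, and put $w=W_2(\mu,\mu')$. Using \eqref{eq:apriori} at every time $s\ge t$ and Gr\"onwall's lemma, we obtain $\|W_2(\rho_s,\rho'_s)\|\le\|X_s-X_s'\|\le Cw$.

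Let $c(t)$ be the Lipschitz constant of $U(t,\cdot,\cdot)$ in $\mu$. Compare the characteristics from $(t,x,\mu)$ and $(t,x,\mu')$ on $[t,\tau]$, where $\tau-t\le\delta$. The quantities $x^*=\sup_s\|X_s-X'_s\|$ and $p^*=\sup_s\|P_s-P'_s\|$ satisfy
\[
x^*\le C\delta(x^*+p^*+w),\qquad p^*\le C_0x^*+Cc(\tau)w+C\delta(x^*+p^*+w).
\]
For $\delta$ small, depending only on $C_0$, $H$ and $T$, this gives $c(t)\le C(1+c(\tau))$. Finitely many such steps bound $c$ on $[t_0,T]$, independently of $t_0$. Hence there is a unique Lipschitz solution $U$ on $[0,T]$.

\subsection{Uniqueness of classical solutions}

From now on Assumption \ref{hyp:4} holds. We use the It\^o formula along conditional laws \cite[Vol.~II, Theorem 4.17]{CD} in the following form. If $\phi$ has the regularity required of a classical solution, $(X,P,\rho)$ are characteristics of a field $U$, and $y\in\R^d$, then $\phi(s,X_s+y,\rho_s)$ is a martingale plus the time integral of
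\begin{multline*}
\pa_t\phi-\pa_x\phi\cdot\pa_pH(X_s,\rho_s,P_s)-\int\pa_\mu\phi(\tilde x)\cdot\pa_pH\big(\tilde x,\rho_s,U(s,\tilde x,\rho_s)\big)\dd\rho_s(\tilde x)\\
+\tfrac{\beta^2}2\Delta_{\rm ind}\phi+\tfrac{\beta_0^2}2\Delta_{\rm com}\phi .
\end{multline*}

Let $V$ be a classical solution. Take the characteristics of $\pa_xV$ from $(t,x,\mu)$, and put $P^y_s=\pa_xV(s,X_s+y,\rho_s)$. By \eqref{eq:master},
\[
V(t,x+y,\mu)=\E\Big[G(X_T+y,\rho_T)-\int_t^T\big(H(X_s+y,\rho_s,P_s^y)-P^y_s\cdot\pa_pH(X_s,\rho_s,P_s)\big)\dd s\Big].
\]
Since $|P^y_s-P_s|\le C|y|$, the integrand differs from its value at $y=0$ by $\pa_xH(X_s,\rho_s,P_s)\cdot y+O(|y|^2)$. Differentiating at $y=0$, we see that $\pa_xV$ is a Lipschitz solution. This proves Theorem \ref{thm:cont}(2). Taking $y=0$ gives
\begin{equation}\label{eq:V}
V(t,x,\mu)=\E\Big[G(X_T,\rho_T)+\int_t^T\hat L(X_s,\rho_s,P_s)\dd s\Big],\qquad\hat L:=p\cdot\pa_pH-H,
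\end{equation}
so $V$ is unique.

\subsection{Existence of classical solutions}

Let $U$ be the Lipschitz solution, and define $V$ by \eqref{eq:V} along its characteristics. Then $V$ is continuous. Its regularity will follow from two lemmas.

For a tuple $J=(j_1,\dots,j_r)$ in $\{0,\dots,N\}$, let $n_i(J)$ be the number of distinct entries of $J$ other than $i$. Consider $C^3$ maps $F=(F^0,\dots,F^N)$ between products of $N+1$ affine Banach spaces, with the maximum norm. We call a family of such maps \emph{tame} if
\[
\|\pa_JF^i\|\le CN^{-n_i(J)}\qquad\text{for }1\le r\le3,
\]
with $C$ independent of $N$ and of any other parameters. Here $\pa_J$ is the derivative with respect to the blocks $j_1,\dots,j_r$.

\begin{lem}\label{lem:tame}
Compositions of tame maps are tame. If $\Phi(x,Z)$ is tame in the blocks $(x^i,Z^i)$ and is $\frac12$-Lipschitz in $Z$, then its fixed point $Z(x)$ is tame.
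\end{lem}

\begin{proof}
By the chain rule, $\pa_J(F^i\circ Z)$ is a sum of terms $\pa_kF^i[\pa_{J_1}Z^{k_1},\dots,\pa_{J_m}Z^{k_m}]$, over partitions $J_1,\dots,J_m$ of $J$ and tuples $k=(k_1,\dots,k_m)$. Let $l$ be the number of distinct entries of $k$ outside $J\cup\{i\}$. An entry of $J$ which does not occur in $k$ is counted by some $n_{k_a}(J_a)$. Hence
\[
n_i(k)+\sum_an_{k_a}(J_a)\ge n_i(J)+l .
\]
There are $O(N^l)$ tuples with a given $l$, which proves the first claim.

The fixed point is $C^3$ by the implicit function theorem. We argue by induction on $r$. Evaluated on unit vectors, $Y=\pa_JZ$ satisfies $Y=D_Z\Phi\,Y+R$, where $R$ contains only lower order derivatives of $Z$. By the count above, $\|R^i\|\le CN^{-n_i(J)}$. If $J$ has $n$ distinct entries, it follows that $\|Y\|\le CN^{1-n}$. This is the required bound for $i\in J$. For $i\notin J$ and $j\in J$ we have $\|\pa_j\Phi^i\|\le C/N$, so
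\[
\max_{i\notin J}\|Y^i\|\le\tfrac12\max_{i\notin J}\|Y^i\|+CN^{-1}N^{1-n}+CN^{-n}.
\]
This gives the required bound for $i\notin J$.
\end{proof}

For $\mathbf x=(x^0,\dots,x^N)$ let $\mu_{\mathbf x}=\frac1N\sum_{k=1}^N\delta_{x^k}$ and $w_j=1+|x^j|+M_2(\mu_{\mathbf x})$.

\begin{lem}\label{lem:compact}
Let $r\ge0$. Let $F_N:\R^n\times(\R^d)^N\to\R$ be of class $C^{r+1}$ and symmetric in $x^1,\dots,x^N$, with $|F_N(0)|\le C$ and
\begin{equation}\label{eq:weighted}
|\pa_JF_N(\mathbf x)|\le CN^{-n_0(J)}\Big(w_0+\sum_{j\in J}w_j\Big)
\end{equation}
for all $J$ of length $1,\dots,r+1$. Then there is $F:\R^n\times\sP_2(\R^d)\to\R$ such that, along a subsequence, $F_N(\mathbf x_N)\to F(z,\mu)$ whenever $(x^0_N,\mu_{\mathbf x_N})\to(z,\mu)$. The derivatives of $F$ of order $1,\dots,r$ exist and have linear growth, and they and $F$ are Lipschitz on bounded sets. All these bounds depend on $(F_N)$ only through $C$.
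\end{lem}

\begin{proof}
By symmetry, optimal matching and the Cauchy--Schwarz inequality, the first order bounds make $F_N$ a Lipschitz function of $(x^0,\mu_{\mathbf x})$ on bounded sets, uniformly in $N$. Every $\mu$ is a limit of $N$-point empirical measures. A diagonal argument over a countable dense set thus proves the case $r=0$.

For $r\ge1$, apply the case $r-1$ to the components of $\pa_0F_N$ and of $N\pa_NF_N$. The latter is regarded as a function of $(x^0,x^N)\in\R^{n+d}$ and of the other $N-1$ points. Call the limits $F'(z,\mu)$ and $F''(z,y,\mu)$. They have linear growth by \eqref{eq:weighted}, and the convergence is uniform over configurations in a fixed ball.

Let $\pi$ be a compactly supported coupling of $\mu$ and $\mu'$. Approximate it by empirical measures and apply the fundamental theorem of calculus to $F_N$. In the limit,
\begin{equation}\label{eq:FTC}
F(z',\mu')-F(z,\mu)=\int_0^1\Big[F'(z^\sigma,\mu^\sigma)\cdot(z'-z)+\int F''(z^\sigma,y^\sigma,\mu^\sigma)\cdot(y'-y)\dd\pi(y,y')\Big]\dd\sigma,
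\end{equation}
where $z^\sigma,y^\sigma$ are the linear interpolations and $\mu^\sigma$ is the law of $y^\sigma$ under $\pi$. By continuity and linear growth, \eqref{eq:FTC} extends to all $\pi\in\sP_2(\R^{2d})$. Hence $F'=\pa_zF$ and $F''=\pa_\mu F$, which completes the induction.
\end{proof}

\emph{Step 1: the characteristics are tame.}
For square integrable $\mathbf X=(X^0,\dots,X^N)$ put $\rho[\mathbf X]=\frac1N\sum_{k=1}^N\cL^1(X^k)$. Let $F$ be one of $\pa_xH,\pa_pH,\pa_xG$, and consider the map
\begin{equation}\label{eq:Nem}
(X^i,P^i)_i\mapsto\big(F(X^i,\rho[\mathbf X],P^i)\big)_i
\end{equation}
on bounded perturbations of a square integrable base point. We use the $L^\infty$ norm for random variables, and the $L^\infty$ norm of the supremum in time for continuous adapted processes. By Assumption \ref{hyp:4} and Taylor's formula, \eqref{eq:Nem} is $C^3$. A derivative in the block $k$ acts in one of three ways. It may fall on $(X^i,P^i)$, if $k=i$. It may fall on the measure, which produces a factor $1/N$ and an expectation over a new copy of $X^k$. Or it may fall on a copy of $X^k$ created earlier. So every index other than $i$ costs a factor $1/N$ when it first appears, and \eqref{eq:Nem} is tame, uniformly in the base point.

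We claim that $\mathbf U_\tau(\mathbf X):=(U(\tau,X^i,\rho[\mathbf X]))_i$ is tame on bounded $\cF_\tau$-measurable perturbations of any point of $L^2(\cF_\tau)^{N+1}$, uniformly in that point and in $\tau$. This holds for $\tau=T$. Assume it for some $\tau$, and let $t\in[\tau-\delta,\tau]$. For $Z=(X^i,P^i)_i$ on $[t,\tau]$ and an initial condition $\mathbf Y\in L^2(\cF_t)^{N+1}$, define $\Phi(\mathbf Y,Z)=(\hat X^i,\hat P^i)_i$ by
\begin{align*}
\hat X^i_s&=Y^i-\int_t^s\pa_pH(X^i_r,\rho[\mathbf X_r],P^i_r)\dd r+\mathsf W_s-\mathsf W_t,\\
\hat P^i_s&=\E\Big[\mathbf U^i_\tau(\hat{\mathbf X}_\tau)-\int_s^\tau\pa_xH(X^i_r,\rho[\mathbf X_r],P^i_r)\dd r\,\Big|\,\cF_s\Big].
\end{align*}
The characteristics of $U$ from $(t,Y^i,\rho[\mathbf Y])$, $0\le i\le N$, form a fixed point $Z(\mathbf Y)$. Because the noise is additive, bounded perturbations of $\mathbf Y$ give bounded perturbations of $Z(\mathbf Y)$, by Gr\"onwall's lemma. On these affine spaces $\Phi$ is tame. Its Lipschitz constant in $Z$ is at most $C\delta$, where $C$ depends only on $H$ and $\Lip U$. Fix $\delta$ with $C\delta\le\frac12$. By Lemma \ref{lem:tame}, $Z(\mathbf Y)$ is tame, and so is $\mathbf U_t(\mathbf Y)=(P^i_t)_i$.

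The claim follows after finitely many steps. Composing the solution maps of these steps, we see that the characteristics $Z(\mathbf x)$ on $[t,T]$ issued from $(t,x^i,\mu_{\mathbf x})$, $0\le i\le N$, are tame in $\mathbf x$, uniformly in $t$.

\emph{Step 2: regularity of $V$ in $(x,\mu)$.}
By \eqref{eq:V}, $V(t,x^0,\mu_{\mathbf x})=\mathcal J(Z(\mathbf x))$, where
\[
\mathcal J(Z)=\E\Big[G(X^0_T,\rho[\mathbf X_T])+\int_t^T\hat L(X^0_s,\rho[\mathbf X_s],P^0_s)\dd s\Big].
\]
The derivatives of $G$ and $\hat L$ of order $1,2,3$ are continuous with linear growth, and $\sup_s\|Z^j_s(\mathbf x)\|_{L^2}\le Cw_j$. Differentiating as in Step 1, we find that $\mathcal J$ is $C^3$ and that $\|\pa_k\mathcal J\|\le CN^{-n_0(k)}(w_0+\sum_aw_{k_a})$ at $Z(\mathbf x)$. Now repeat the count in Lemma \ref{lem:tame}, using $\frac1N\sum_{j=1}^Nw_j\le2w_0$ for the indices outside $J\cup\{0\}$. This gives \eqref{eq:weighted} with $r=2$ for $F_N(\mathbf x)=V(t,x^0,\mu_{\mathbf x})$.

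By Lemma \ref{lem:compact}, $V(t,\cdot,\cdot)$ is fully $C^2$. Its derivatives have linear growth and are Lipschitz on bounded sets, uniformly in $t$. They are also continuous in $t$. Indeed, if $t_n\to t$, they converge along a subsequence, and passing to the limit in \eqref{eq:FTC}, one order at a time, identifies the limits as the derivatives of $V(t,\cdot,\cdot)$.

\emph{Step 3: the equation.}
Let $(\xi,\eta)$ be the derivative of $Z^0(\mathbf x)=(X,P)$ with respect to $x^0$ in a direction $e$. The flow $\rho$ does not depend on $x^0$, so the corresponding derivative of $\hat L$ is $-P\cdot\dot\xi-\pa_xH\cdot\xi$. By \eqref{eq:P},
\[
\pa_xV\cdot e=\E\Big[P_T\cdot\xi_T-\int_t^T\big(P\cdot\dot\xi+\pa_xH\cdot\xi\big)\dd s\Big]=P_t\cdot e .
\]
Thus $\pa_xV=U$ at empirical measures, and by continuity everywhere. Finally, the flow property gives
\[
V(t,x,\mu)=\E\Big[V(t+h,X_{t+h},\rho_{t+h})+\int_t^{t+h}\hat L(X_s,\rho_s,P_s)\dd s\Big].
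\]
Apply the It\^o formula to the time independent function $V(t+h,\cdot,\cdot)$, divide by $h$ and let $h\downarrow0$. By Step 2 and dominated convergence, the right time derivative of $V$ exists and is given by \eqref{eq:master}. It is continuous, so $V$ is $C^1$ in time and is a classical solution. This completes the proof of Theorem \ref{thm:cont}.\qed

\begin{rmk}\label{rmk:C2}
Assumption \ref{hyp:2} alone does not give classical solutions. Take $d=1$, $\beta=0$, any $\beta_0$, $H=\frac12p^2$ and $G=\frac12x^2+g(x-m_\mu)+\operatorname{Var}(\mu)$. Here $g\in C^2(\R)$ is even, $0\le g''\le1$, and $g\notin C^3(0,\infty)$. These data are displacement monotone. Let $T-t>0$ be small and $\mu_y=\frac12(\delta_y+\delta_{-y})$ with $y>0$. The mean of the population moves independently of $y$, and an agent starting at $0$ follows it. The two atoms end at distance $\phi(y)$ from the mean, where $\phi$ is the inverse of $r\mapsto r+(T-t)(r+g'(r))$. Hence \eqref{eq:V} gives $V(t,0,\mu_y)=c(t)+\phi(y)^2$, which is not $C^2$ in $y$.
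\end{rmk}

\end{document}
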